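\documentclass[reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{rmk}{Remark}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\tG}{\widetilde G}
\newcommand{\tS}{\widetilde S}
\newcommand{\tGam}{\widetilde\Gamma}
\newcommand{\tSig}{\widetilde\Sigma}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title[Homomorphisms of Positive Semigroups]
{Homomorphisms of Positive Semigroups\\ in Higher Rank Lattices and Semisimple Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{22E40, 20M15, 22A15, 15B48}
\keywords{Semigroups, Lattices, Total positivity, Automorphisms, Rigidity}

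\begin{abstract}
We prove that an irreducible lattice $\Gamma$ in a semisimple Lie group $G$ of real rank at least two is determined by the abstract semigroup $\Gamma\cap S$, where $S$ is any subsemigroup of $G$ with nonempty interior. After passage to the universal cover, every homomorphism from $\Gamma\cap S$ to a group is the product of a homomorphism of the whole lattice and a locally constant factor. The same holds for dense subgroups in every rank. As applications, we extend the rigidity theorems of Mostow and Margulis to these semigroups and find all automorphisms of Lusztig's totally positive semigroups over $\RR$ and, in rank at least two, over $\ZZ$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns abstract homomorphisms of semigroups defined by positivity conditions. We solve the isomorphism problem for subsemigroups with nonempty interior in adjoint semisimple Lie groups without compact factors, and for their intersections with irreducible lattices of higher rank: every isomorphism is induced by an isomorphism of the ambient groups.

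\medskip
\noindent\textbf{Motivation.}
Mikhalev and Shatalova~\cite{MS} described the automorphisms of the semigroup of invertible nonnegative matrices over an ordered division ring. Bunina and Mikhalev~\cite{BM} treated linearly ordered rings with $1/2$, and Semenov~\cite{Se} treated the integers. Recently, Choudhury, Fallat, and Li~\cite{CFL} studied the same problem for totally positive and totally nonnegative real matrices. The usual method is to identify the invertible elements of the semigroup, or of a natural enlargement of it, and then the elementary matrices.

These results leave open whether an isomorphism of positive semigroups must, in general, come from the ambient groups. They do not cover Lusztig's totally positive semigroups~\cite{Lu} outside type $A$, the $\Theta$-positive semigroups of Guichard and Wienhard~\cite{GW}, or totally positive integer matrices. For lattices the usual method has little to start from. A totally positive semigroup has no invertible elements, the monoid of nonnegative matrices in $\SL_3(\ZZ)$ is not finitely generated~\cite{Ri}, and a cocompact lattice has no nontrivial unipotent elements.

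\medskip
\noindent\textbf{Extension theorems and the role of the rank.}
The closest general result known to us belongs to the theory of Lie semigroups. If $S$ is a closed subsemigroup of a connected Lie group $G$, has nonempty interior, and is topologically generated by one-parameter subsemigroups, then its universal group is a covering group of $G$; see Hilgert and Neeb~\cite[Chapter~3]{HN}. This theory uses elements close to the identity, which a lattice does not have. The rigidity theorems for lattices~\cite{Mar,Zi}, on the other hand, require a homomorphism defined on a group.

A homomorphism of a semigroup need not extend to the group that it generates. The nonnegative matrices in $\SL_2(\ZZ)$ form a free monoid on two generators, so this monoid has a homomorphism whose image generates a free group of rank two. Such a homomorphism cannot extend, since $\SL_2(\ZZ)$ is generated by elements of finite order. We show that nothing of this kind happens in higher rank.

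\medskip
\noindent\textbf{Main results.}
Let $G$ be a connected semisimple Lie group with finite centre and no compact factors, and let $S\subseteq G$ be a subsemigroup with nonempty interior. Let $\Gamma$ be a dense subgroup or, if the real rank is at least two, an irreducible lattice. A tilde denotes the preimage under the universal covering $p\colon\tG\to G$. Our main result (Theorem~\ref{MT1}) states that every homomorphism $\varphi$ from $\Gamma\cap S$ to any group satisfies
\[
    \varphi(p(s))=\psi(s)\chi(s)\qquad(s\in\tGam\cap\tS),
\]
where $\psi$ is a homomorphism of $\tGam$ and $\chi$ is a locally constant homomorphism of $\tS$. The image of $\chi$ is virtually abelian and commutes with that of $\psi$.

For path-connected $S$ this determines the universal group of $\Gamma\cap S$ (Theorem~\ref{MT2}). For example, if $n\geq3$, the positive matrices in $\SL_n(\ZZ)$ have universal group $\SL_n(\ZZ)$, while the totally positive ones have universal group $\mathrm{St}_n(\ZZ)$, the Steinberg group. For arbitrary $S$ we obtain semigroup forms of superrigidity, strong rigidity, and the normal subgroup theorem (Theorem~\ref{MT3}). Finally, we list the automorphisms of the real and integral totally positive semigroups (Theorem~\ref{MT4}). In type $A$ the list contains an involution that is missing from~\cite[Theorem~A]{CFL}.

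\medskip
\noindent\textbf{Main ideas of the proof.}
We write an element $\gamma$ as a fraction $(\gamma s)s^{-1}$ of two elements of the semigroup and try to define its image as $\varphi(\gamma s)\varphi(s)^{-1}$. This value depends on $s$. We regard it as a function of the place to which $s$ contracts a fixed open set of flags. It is then locally constant on a dense open subset of its natural domain, but it might jump across the complement.

The main step excludes such jumps. If $\gamma$ is also a left fraction, its image is independent of $s$. Mixing along a wall of the Weyl chamber produces enough elements of this kind to compare the values at any two nearby flags that differ in the direction of one simple root. Only this step uses the rank assumption. The simple root directions generate all directions, so we obtain a locally constant cocycle on a simply connected manifold. Its trivialization is $\psi$.

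Several ingredients are familiar. Comparing left and right fractions is the device used in~\cite[Section~2]{CFL} to pass from totally positive to totally nonnegative matrices. The study of open semigroups through their action on flags was developed by San Martin and Tonelli~\cite{ST}. Singular directions and root subgroups are used to propagate invariance in Margulis's superrigidity theorem~\cite{Mar} and in cocycle rigidity~\cite{DK}. The final trivialization is a form of Macbeath's argument~\cite{Mac}.

\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:setup} fixes the notation and states the theorems. Section~\ref{sec:reduction} constructs a subsemigroup with many common multiples and divides the proof into four steps. These are carried out in Sections~\ref{sec:fractions}--\ref{sec:arbitrary}. The remaining theorems are deduced at the end of Section~\ref{sec:arbitrary}.

\section{The Semigroup \texorpdfstring{$\Gamma\cap S$}{} and the Main Theorems}\label{sec:setup}

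Throughout, $G$ is a nontrivial connected semisimple real Lie group with finite centre and no compact factors, $\mathfrak g$ is its Lie algebra, and $S$ is a subsemigroup whose interior $S^\circ$ is nonempty. Homomorphisms are not assumed to be continuous.

\subsection{The groups \texorpdfstring{$G$ and $\Gamma$}{G and Gamma}}

A subgroup $\Gamma\leq G$ is called \emph{admissible} if it is dense, or if it is an irreducible lattice and $G$ has real rank at least two. We fix an admissible subgroup and put $\Sigma=\Gamma\cap S$. Let $p\colon\tG\to G$ be the universal covering, and let $Z=\ker p=\pi_1(G)$. The preimages of $\Gamma$, $S$, and $\Sigma$ are denoted by $\tGam$, $\tS$, and $\tSig$.

The following classical results are needed only for the applications. In them, $G'$ satisfies the same assumptions as $G$, and both groups have trivial centre.
\begin{enumerate}[(R1)]
\item An admissible subgroup of $G$ is Zariski dense in the connected adjoint algebraic group with Lie algebra $\mathfrak g$ \cite[Theorem~3.2.5]{Zi}.
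\item An isomorphism between admissible lattices in $G$ and $G'$ extends to an isomorphism of Lie groups \cite[Theorem~5.1.1]{Zi}.
\item A nontrivial normal subgroup of an admissible lattice in $G$ has finite index \cite[Theorem~8.1.2]{Zi}.
\item If all simple factors of $G$ and $G'$ have absolutely simple Lie algebras, every abstract isomorphism $G\to G'$ is continuous \cite{Fr,Kr}.
\end{enumerate}

Fix a Cartan subspace $\mathfrak a\subseteq\mathfrak g$ and a regular element $X_0\in\mathfrak a$; a particular choice will be made in Section~\ref{sec:reduction}. Put $a_t=\exp(tX_0)\in\tG$. A restricted root is positive if it is positive on $X_0$, and $\Delta$ is the set of simple roots.

\begin{lemma}\label{lem:mixing}
Let $X\in\mathfrak a$, with $X\ne0$ if $\Gamma$ is a lattice. For nonempty open sets $V,V'\subseteq\tG$, the set $V\exp(tX)V'$ meets $\tGam$ for all large $t$.
\end{lemma}

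\begin{proof}
For dense $\Gamma$ there is nothing to prove. For an irreducible lattice, the action of $G$ on $\Gamma\backslash G$ is mixing by the Howe--Moore theorem \cite[Theorem~2.2.20]{Zi}. Hence the images of $V\exp(tX)$ and $(V')^{-1}$ in $\Gamma\backslash G=\tGam\backslash\tG$ intersect for all large $t$.
\end{proof}

\subsection{The flag manifolds \texorpdfstring{$Y^+$ and $Y^-$}{}}

Let $\mathfrak n^+$ and $\mathfrak n^-$ be the sums of the positive and negative root spaces, and put $N^\pm=\exp\mathfrak n^\pm\subseteq\tG$. Let $\widehat L$ be the centralizer of $\mathfrak a$ in $\tG$, let $L$ be its identity component, and put $\Pi=\widehat L/L$. The image of $Z$ has finite index in $\Pi$, because the centralizer of $\mathfrak a$ in $G$ has finitely many components.

The subgroups $P^\pm=LN^\pm$ are closed and connected, so the manifolds
\[
    Y^\pm=\tG/P^\pm
\]
are connected and simply connected. Denote their base points by $o^\pm$. The group $\Pi$ acts on $Y^-$ on the right and commutes with $\tG$. By the Bruhat decomposition, the orbits
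\[
    \cO_m=\tG\cdot(o^+,o^-m)\qquad(m\in\Pi)
\]
are open, and their union is dense in $Y^+\times Y^-$. Moreover, $n\mapsto no^\pm$ is an open embedding of $N^\mp$ in $Y^\pm$, and
\begin{equation}\label{eq:cells}
    (\xi,o^-)\in\cO_1\iff\xi\in N^-o^+,
    \qquad
    (o^+,\eta)\in\cO_1\iff\eta\in N^+o^-.
\end{equation}
As $t\to+\infty$, the element $a_t$ contracts $N^-o^+$ to $o^+$, and $a_{-t}$ contracts $N^+o^-$ to $o^-$, uniformly on compact sets.

A \emph{box} is a pair $W=(W^+,W^-)$ of nonempty relatively compact open sets $W^\pm\subseteq Y^\pm$ with $\overline{W^+}\times\overline{W^-}\subseteq\cO_1$. It defines a semigroup
\[
    K(W)=\{g\in\tG\mid gW^+\subseteq W^+,\ g^{-1}W^-\subseteq W^-\}.
\]

\begin{lemma}\label{lem:box}
Let $W$ be a box, let $E^\pm\subseteq W^\pm$ be open, and let $x,y\in\tG$ satisfy $xo^+\in E^+$ and $y^{-1}o^-\in E^-$. There are neighbourhoods $V$ of $x$ and $V'$ of $y$ such that, for all large $t$,
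\[
    gW^+\subseteq E^+,\qquad g^{-1}W^-\subseteq E^-
    \qquad(g\in Va_tV').
\]
In particular, $Va_tV'\subseteq K(W)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:cells}, $y\overline{W^+}\subseteq N^-o^+$. If $V'$ is a small compact neighbourhood of $y$, then $V'\overline{W^+}$ is a compact subset of $N^-o^+$, which $a_t$ contracts to $o^+$. This gives the first inclusion for small $V$. The second follows in the same way from $x^{-1}\overline{W^-}\subseteq N^+o^-$.
\end{proof}

\begin{lemma}\label{lem:dynamics}
Let $W^\pm\subseteq Y^\pm$ be nonempty open sets.
\begin{enumerate}[(a)]
\item The translates $\gamma W^+$, $\gamma\in\tGam$, cover $Y^+$.
\item The elements $\gamma\in\tGam$ such that $\gamma W^+\cap W^+\ne\emptyset$ and $\gamma W^-\cap W^-\ne\emptyset$ generate $\tGam$.
\item If $E,E'$ are nonempty open subsets of the same orbit $\cO_m$, then $\gamma E$ meets $E'$ for some $\gamma\in\tGam$.
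\end{enumerate}
\end{lemma}

\begin{proof}
(a) Given $\xi\in Y^+$, choose $x,y$ with $xo^+\in W^+$ and $y\xi=o^+$. For small neighbourhoods $V\ni x$, $V'\ni y$ and large $t$, we have $Va_tV'\xi\subseteq W^+$. Apply Lemma~\ref{lem:mixing}.

(b) Let $\Lambda$ be the subgroup generated by these elements. Replacing $W^-$ by $W^-m$ does not change $\Lambda$, and shrinking $W^\pm$ can only decrease it. We may therefore assume that $W$ is a box. Then $\tGam\cap K(W)\subseteq\Lambda$.

Suppose that $\gamma\in\tGam$ and $\gamma W^+$ meets $W^+$. Choose $x,y$ with $xo^+,\gamma xo^+\in W^+$ and $y^{-1}o^-\in W^-$. Apply Lemma~\ref{lem:box} to $(x,y)$ and $(\gamma x,y)$. Lemma~\ref{lem:mixing} then gives $s\in\tGam$ with $s,\gamma s\in K(W)$, so $\gamma\in\Lambda$. It follows that the open sets $\delta\Lambda W^+$, $\delta\Lambda\in\tGam/\Lambda$, are pairwise disjoint. By~(a) they cover the connected space $Y^+$. Hence $\Lambda=\tGam$.

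(c) Let $V,V'\subseteq\tG$ be the preimages of $E,E'$ under $g\mapsto g(o^+,o^-m)$. Since $a_t$ fixes $(o^+,o^-m)$, any $\gamma\in\tGam\cap V'a_tV^{-1}$ has the required property.
\end{proof}

\subsection{The semigroups \texorpdfstring{$G_{>0}$ and $G_{\geq0}$}{}}\label{subsec:TP}

Let $\mathbf G$ be a simple adjoint Chevalley group scheme, and let $G=\mathbf G(\RR)^\circ$. Write $x_i(t)=\exp(te_i)$ and $y_i(t)=\exp(tf_i)$, where $e_i,f_i$ are Chevalley generators. Let $U^\pm$ be the corresponding maximal unipotent subgroups and $T_{>0}$ the identity component of the split torus. Let $U^+_{\geq0}$ and $U^-_{\geq0}$ be the monoids generated by the $x_i(t)$ and the $y_i(t)$, respectively, with $t\geq0$.

We use the following facts from~\cite[Sections~2 and~4]{Lu}. The set $U^\pm_{\geq0}$ is closed in $U^\pm$ and has nonempty interior there. The monoid generated by $U^\pm_{\geq0}$ and $T_{>0}$ is
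\begin{equation}\label{eq:gauss}
    G_{\geq0}=U^-_{\geq0}T_{>0}U^+_{\geq0}=U^+_{\geq0}T_{>0}U^-_{\geq0}.
\end{equation}
The totally positive semigroup $G_{>0}$ is open in $G$, dense in $G_{\geq0}$, and homeomorphic to a Euclidean space.

Graph automorphisms permute the pairs $(e_i,f_i)$ according to symmetries of the Dynkin diagram. Let $\omega$ be the automorphism that interchanges $e_i$ and $f_i$ for every $i$. All these automorphisms preserve $G_{>0}$, $G_{\geq0}$, and $\mathbf G(\ZZ)$. Conjugation $i_h$ by an element $h\in T_{>0}$ preserves $G_{>0}$ and $G_{\geq0}$.

\subsection{The main theorems}

\begin{thm}\label{MT1}
Let $\Gamma\leq G$ be admissible, and let $\varphi\colon\Sigma\to H$ be a homomorphism to an arbitrary group. There are a homomorphism $\psi\colon\tGam\to H$ and a locally constant homomorphism $\chi\colon\tS\to H$, whose images commute, such that
\[
    \varphi(p(s))=\psi(s)\chi(s)\qquad(s\in\tSig).
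\]
The image of $\chi$ is a group containing $\psi(Z)$ as a central subgroup of finite index.
\end{thm}

The \emph{universal group} of a semigroup is the group presented by its multiplication table.

\begin{thm}\label{MT2}
Let $\Gamma$ be admissible, let $S$ be path-connected, and let $Z_S$ be the image of $\pi_1(S)$ in $Z$. The universal group of $\Sigma$ is $\tGam/Z_S$. In particular, for $n\geq3$:
\begin{enumerate}[(a)]
\item every homomorphism from the semigroup of positive matrices, or of nonnegative matrices, in $\SL_n(\ZZ)$ to a group extends uniquely to $\SL_n(\ZZ)$;
\item the semigroup of totally positive matrices in $\SL_n(\ZZ)$ has universal group $\mathrm{St}_n(\ZZ)$.
\end{enumerate}
\end{thm}

\begin{thm}\label{MT3}
Let $G$ have trivial centre, and let $\Gamma$ be admissible.
\begin{enumerate}[(a)]
\item Let $\mathbf H$ be a connected adjoint semisimple group over any field $k$. Every homomorphism $\Sigma\to\mathbf H(k)$ with Zariski dense image extends uniquely to $\Gamma$.
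\item Let $(G',\Gamma',S')$ satisfy the same assumptions as $(G,\Gamma,S)$. Every isomorphism $\Gamma\cap S\to\Gamma'\cap S'$ extends uniquely to an isomorphism $\Gamma\to\Gamma'$. It is induced by an isomorphism of Lie groups if $\Gamma$ and $\Gamma'$ are lattices. The same is true if $\Gamma=G$, $\Gamma'=G'$, and all simple factors have absolutely simple Lie algebras.
\item If $\Gamma$ is a lattice, a homomorphism from $\Sigma$ to a group is either injective or has image in a virtually abelian group. In the latter case the image is finite whenever $\pi_1(G)$ is finite.
\end{enumerate}
\end{thm}

\begin{thm}\label{MT4}
Let $G$ be as in Subsection~\ref{subsec:TP}, and let $S$ be any semigroup with $G_{>0}\subseteq S\subseteq G_{\geq0}$. Every automorphism of $S$ is the restriction of
\[
    i_h\circ\tau\circ\omega^\varepsilon,
    \qquad h\in T_{>0},\quad\varepsilon\in\{0,1\},
\]
where $\tau$ is a graph automorphism. If the rank is at least two, every automorphism of $\mathbf G(\ZZ)\cap S$ has this form with $h=1$.
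\end{thm}

\begin{rmk}
\normalfont
For $n\times n$ matrices, $\omega(g)=J(g^{-1})^{\mathsf T}J$, where $J=\operatorname{diag}(1,-1,1,\ldots)$. This is an automorphism of the semigroup of all totally positive matrices, and it inverts eigenvalues. The maps listed in~\cite[Theorem~A]{CFL} preserve the eigenvalues of matrices of determinant one. Thus $\omega$ has to be added to that list when $n\geq3$.
\end{rmk}

\section{Reduction of the Main Theorem}\label{sec:reduction}

\subsection{A contracting subsemigroup}

A Zariski dense subsemigroup of a connected semisimple real algebraic group contains a loxodromic element; see~\cite{BL} and~\cite[Theorem~6.36]{BQ}. Apply this to $\operatorname{Ad}(S^\circ)$. For a suitable Cartan subspace $\mathfrak a$, we obtain an element $m\exp X\in S^\circ$, where $X\in\mathfrak a$ is regular and $m$ lies in a compact subgroup centralizing $\mathfrak a$. Elements of finite order are dense in the closure of $\langle m\rangle$, so we may assume that $m$ has finite order.

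Taking a power, we see that the open additive semigroup $\{t>0\mid\exp(tX)\in S^\circ\}$ is nonempty. It therefore contains a half-line. We choose for $X_0$ a positive multiple of $X$ such that $p(a_t)\in S^\circ$ for all $t\geq1$.

Let $\Omega$ be the component of $p^{-1}(S^\circ)$ containing these elements $a_t$. The set $\Omega\Omega$ is connected and contains $a_2$, so $\Omega$ is an open subsemigroup of $\tS$. Choose a connected symmetric open neighbourhood $O$ of $1$ in $\tG$, so small that
\[
    Oa_1\cup a_1O\subseteq\Omega
\]
and the sets $C^\pm=Oo^\pm$ form a box $C$. Put
\[
    \Omega_0=\Omega\cap K(C),\qquad\Sigma_0=\tGam\cap\Omega_0.
\]

\begin{lemma}\label{lem:deep}
If $xo^+\in C^+$ and $y^{-1}o^-\in C^-$, there are neighbourhoods $V$ of $x$ and $V'$ of $y$ such that $Va_tV'\subseteq\Omega_0$ for all large $t$.
\end{lemma}

\begin{proof}
Write $x=uln$ with $u\in O$, $l\in L$, and $n\in N^+$. Since $L$ is connected, for every large integer $k$ we have $l=l_1\cdots l_k$ with $l_i\in L\cap O$. Hence $la_k=(l_1a_1)\cdots(l_ka_1)\in\Omega$. In the product
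\[
    xa_{k+2}=(ua_1)\,(la_k)\,\bigl((a_{-k-1}na_{k+1})a_1\bigr),
\]
the last factor tends to $a_1$. Thus $xa_j\in\Omega$ for every large integer $j$. Similarly, $y=n'l'u'$ with $n'\in N^-$, $l'\in L$, $u'\in O$, and
\[
    a_{k+2}y=\bigl(a_1(a_{k+1}n'a_{-k-1})\bigr)\,(l'a_k)\,(a_1u')\in\Omega
\]
for large $k$.

Fix a large $j$ and choose $V,V'$ with $Va_j\subseteq\Omega$ and $a_jV'\subseteq\Omega$. Then $Va_tV'\subseteq\Omega$ for $t\geq2j+1$. By Lemma~\ref{lem:box}, after shrinking $V$ and $V'$ this set also lies in $K(C)$ for large $t$.
\end{proof}

\subsection{Common multiples}

\begin{lemma}\label{lem:ore}
Let $g_1,\ldots,g_k\in\tG$, where $k\geq1$, and let $E^\pm\subseteq Y^\pm$ be nonempty open sets.
\begin{enumerate}[(a)]
\item If $g_iE^+\subseteq C^+$ for all $i$, there is $s\in\tGam$ with $sC^+\subseteq E^+$ and $g_is\in\Omega_0$ for all $i$.
\item If $g_i^{-1}E^-\subseteq C^-$ for all $i$, there is $s\in\tGam$ with $s^{-1}C^-\subseteq E^-$ and $sg_i\in\Omega_0$ for all $i$.
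\end{enumerate}
\end{lemma}

\begin{proof}
For~(a), choose $x$ with $xo^+\in E^+$ and apply Lemmas~\ref{lem:box} and~\ref{lem:deep} to the pairs $(g_ix,1)$. They give neighbourhoods $V\ni x$ and $V'\ni1$ such that
\[
    g_iVa_tV'\subseteq\Omega_0,\qquad g_iVa_tV'C^+\subseteq g_iE^+
\]
for all $i$ and all large $t$. Take $s\in\tGam\cap Va_tV'$, using Lemma~\ref{lem:mixing}. For~(b), choose $y$ with $y^{-1}o^-\in E^-$ and use the pairs $(1,yg_i)$.
\end{proof}

Taking $g_1=1$ and $g_2=\gamma\in\tGam$, we obtain
\begin{align}
    \gamma C^+\cap C^+\ne\emptyset
    &\ \Longrightarrow\ u,\gamma u\in\Sigma_0\text{ for some }u,\label{eq:right}\\
    \gamma C^-\cap C^-\ne\emptyset
    &\ \Longrightarrow\ r,r\gamma\in\Sigma_0\text{ for some }r.\label{eq:left}
\end{align}
By~\eqref{eq:right} and Lemma~\ref{lem:dynamics}(b), $\Sigma_0$ generates the group $\tGam$. In particular, $\Sigma$ generates $\Gamma$.

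\subsection{Construction of the two factors}

Fix a homomorphism $\varphi\colon\Sigma\to H$. Until the end of the proof of Theorem~\ref{MT1}, we also write $\varphi$ for $\varphi\circ p\colon\tSig\to H$. For $\gamma\in\tGam$, put
\[
    C_\gamma=C^+\cap\gamma^{-1}C^+,
    \qquad
    D_\gamma=\bigcup_{s\,:\ s,\gamma s\in\Sigma_0}sC^+.
\]
By Lemma~\ref{lem:ore}(a), $D_\gamma$ is a dense open subset of $C_\gamma$.

\medskip
\noindent\textbf{Step 1.}
Show that there is a well-defined map $c(\gamma,\cdot)\colon D_\gamma\to H$ with
\begin{equation}\label{eq:c}
    c(\gamma,\xi)=\varphi(\gamma s)\varphi(s)^{-1}
    \qquad(s,\gamma s\in\Sigma_0,\ \xi\in sC^+).
\end{equation}

\noindent\textbf{Step 2.}
Extend these maps to locally constant maps $C_\gamma\to H$ satisfying
\begin{equation}\label{eq:cocycle}
    c(\gamma\delta,\xi)=c(\gamma,\delta\xi)\,c(\delta,\xi)
    \qquad(\xi\in C_\delta\cap C_{\gamma\delta}).
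\end{equation}

\noindent\textbf{Step 3.}
Find a homomorphism $\psi\colon\tGam\to H$ that agrees with $\varphi$ on $\Sigma_0$.

\medskip
\noindent\textbf{Step 4.}
Show that the map $\chi(s)=\psi(s)^{-1}\varphi(s)$ extends from $\tSig$ to $\tS$ and has the properties stated in Theorem~\ref{MT1}.

\medskip
Together these steps prove Theorem~\ref{MT1}.

\section{The Images of Fractions}\label{sec:fractions}

Suppose that $s,\gamma s,s',\gamma s'\in\Sigma_0$ and that $E^+=sC^+\cap s'C^+$ is nonempty. Lemma~\ref{lem:ore}(a), with $g_1=s^{-1}$ and $g_2=(s')^{-1}$, gives a common multiple $su=s'u'$ with $u,u'\in\Sigma_0$. Therefore
\[
    \varphi(\gamma s)\varphi(s)^{-1}
    =\varphi(\gamma su)\varphi(su)^{-1}
    =\varphi(\gamma s')\varphi(s')^{-1}.
\]
Thus~\eqref{eq:c} defines a locally constant map on $D_\gamma$. This proves Step~1. The next lemma gives larger sets on which this map is constant.

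\begin{lemma}\label{lem:constant}
Let $\gamma,\delta\in\tGam$. If $\delta C^-$ meets both $C^-$ and $\gamma^{-1}C^-$, then $c(\gamma,\cdot)$ is constant on $D_\gamma\cap\delta C^+$.
\end{lemma}

\begin{proof}
By~\eqref{eq:left}, there are $r,r'$ with $r,r\delta,r',r'\gamma\delta\in\Sigma_0$. Let $\xi\in D_\gamma\cap\delta C^+$, and choose an open neighbourhood $E^+$ of $\xi$ in this set on which $c(\gamma,\cdot)$ is constant. Apply Lemma~\ref{lem:ore}(a) to the set $\delta^{-1}E^+$ and the elements $1,\delta,\gamma\delta$. We obtain $s$ such that
\[
    s,\ \delta s,\ \gamma\delta s\in\Sigma_0,\qquad\delta sC^+\subseteq E^+.
\]
The identities $r(\delta s)=(r\delta)s$ and $r'(\gamma\delta s)=(r'\gamma\delta)s$ give
\[
    \varphi(\delta s)=\varphi(r)^{-1}\varphi(r\delta)\varphi(s),
    \qquad
    \varphi(\gamma\delta s)=\varphi(r')^{-1}\varphi(r'\gamma\delta)\varphi(s).
\]
Consequently,
\[
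    c(\gamma,\xi)=\varphi(\gamma\delta s)\varphi(\delta s)^{-1}
    =\varphi(r')^{-1}\varphi(r'\gamma\delta)\varphi(r\delta)^{-1}\varphi(r),
\]
which does not depend on $\xi$.
\end{proof}

\section{The Images of Fractions along Simple Roots}\label{sec:roots}

Fix $\gamma\in\tGam$ and $\xi_0\in C_\gamma$. We show that $c(\gamma,\cdot)$ takes only one value near $\xi_0$.

For $\alpha\in\Delta$, define $X_\alpha\in\mathfrak a$ by $\alpha(X_\alpha)=0$ and $\beta(X_\alpha)=1$ for $\beta\in\Delta\setminus\{\alpha\}$. If $\Gamma$ is a lattice, the rank is at least two and $X_\alpha\ne0$. Hence Lemma~\ref{lem:mixing} applies to $X_\alpha$ in every case. Let $L_\alpha$ be the centralizer of $X_\alpha$ in $\tG$. Its Lie algebra contains the root space $\mathfrak g_{-\alpha}$.

\subsection{Choice of a neighbourhood}

Give $\mathfrak n^+$ a Euclidean norm for which the root spaces are orthogonal. For small $\epsilon>0$, the set
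\[
    B=\{\exp(X)o^-\mid X\in\mathfrak n^+,\ \|X\|\leq\epsilon\}
\]
is a compact neighbourhood of $o^-$ contained in $C^-$. All positive roots are nonnegative on $X_\alpha$, so
\begin{equation}\label{eq:B}
    \exp(-tX_\alpha)B\subseteq B\qquad(t\geq0).
\end{equation}

Put $\eta_1=o^-\in C^-$ and $\eta_2=\gamma^{-1}o^-\in\gamma^{-1}C^-$. Since $\xi_0,\gamma\xi_0\in C^+$, both pairs $(\xi_0,\eta_i)$ lie in $\cO_1$. Choose $x_0$ with $x_0o^+=\xi_0$. By~\eqref{eq:cells}, $x_0^{-1}\eta_i\in N^+o^-$. Replacing $x_0$ by $x_0a_t$ with $t$ large, we may assume that both these points are interior to $B$. There is then a connected open neighbourhood $V_0$ of $x_0$ such that
\[
    xo^+\in C_\gamma,\qquad x^{-1}\eta_1,\ x^{-1}\eta_2\in B
    \qquad(x\in V_0).
\]
The set $V_1=\{x\in V_0\mid xo^+\in D_\gamma\}$ is open and dense in $V_0$, and the function $f(x)=c(\gamma,xo^+)$ is locally constant on $V_1$.

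\subsection{Invariance along a simple root}

\begin{lemma}\label{lem:root}
If $\alpha\in\Delta$, $q\in L_\alpha\cap O$, and $x,xq\in V_1$, then $f(x)=f(xq)$.
\end{lemma}

\begin{proof}
Choose an open neighbourhood $V$ of $x$ such that $V,Vq\subseteq V_1$ and $f$ is constant on each of these two sets. Since $o^+,qo^+\in C^+$ and $B\subseteq C^-$, there is an open neighbourhood $V'$ of $1$ with
\[
    y^{-1}o^+,\ y^{-1}qo^+\in C^+,\qquad y^{-1}B\subseteq C^-
    \qquad(y\in V').
\]
By Lemma~\ref{lem:mixing}, there is an element
\[
    \delta=x'\exp(tX_\alpha)y\in\tGam,
    \qquad x'\in V,\quad y\in V',\quad t\geq0.
\]
By~\eqref{eq:B}, $\delta^{-1}\eta_i\in y^{-1}B\subseteq C^-$ for $i=1,2$. Thus $\delta$ satisfies the hypothesis of Lemma~\ref{lem:constant}.

The element $\exp(tX_\alpha)$ fixes $o^+$ and commutes with $q$. Hence
\[
    x'o^+=\delta(y^{-1}o^+),\qquad x'qo^+=\delta(y^{-1}qo^+),
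\]
and both points lie in $D_\gamma\cap\delta C^+$. Lemma~\ref{lem:constant} gives $f(x')=f(x'q)$. By the choice of $V$, this is the required equality.
\end{proof}

\subsection{Invariance in all directions}

The conclusion of Lemma~\ref{lem:root} holds trivially for $q\in P^+$. The Lie algebra of $P^+$ and the spaces $\mathfrak g_{-\alpha}$, $\alpha\in\Delta$, generate $\mathfrak g$. By Chow's theorem~\cite{Ch}, any two points of a connected manifold are joined by a finite concatenation of integral curves of a bracket-generating family of vector fields. Apply this on $V_0$ to the left-invariant fields coming from $P^+$ and the $L_\alpha$. After subdividing the curves, we can write any $x,x'\in V_1$ in the form
\[
    x'=xq_1\cdots q_k,
    \qquad q_j\in O\cap\Bigl(P^+\cup\bigcup_{\alpha\in\Delta}L_\alpha\Bigr),
\]
with all partial products $xq_1\cdots q_j$ in $V_0$.

Since $V_1$ is open and dense in $V_0$, there are points $x''$ arbitrarily close to $x$ for which all $x''q_1\cdots q_j$, $0\leq j\leq k$, lie in $V_1$. For such a point sufficiently close to $x$, Lemma~\ref{lem:root} and local constancy give
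\[
    f(x)=f(x'')=f(x''q_1\cdots q_k)=f(x').
\]
Thus $c(\gamma,\cdot)$ is constant on $D_\gamma\cap V_0o^+$, where $V_0o^+$ is an open neighbourhood of $\xi_0$. As $\xi_0$ was arbitrary and $D_\gamma$ is dense, the map has a unique locally constant extension to $C_\gamma$.

By~\eqref{eq:c}, identity~\eqref{eq:cocycle} holds on $sC^+$ whenever $s,\delta s,\gamma\delta s\in\Sigma_0$. These sets have dense union in $C_\delta\cap C_{\gamma\delta}$ by Lemma~\ref{lem:ore}(a). Both sides are locally constant, so the identity holds everywhere. This proves Step~2.

\section{The Images of Elements of \texorpdfstring{$\Sigma_0$}{Sigma-0}}\label{sec:psi}

The connected open sets $\gamma C^+$, indexed by $\gamma\in\tGam$, cover $Y^+$ by Lemma~\ref{lem:dynamics}(a). Define locally constant maps
\[
    b_{\gamma,\delta}(\xi)=c(\gamma^{-1}\delta,\delta^{-1}\xi)
    \qquad(\xi\in\gamma C^+\cap\delta C^+).
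\]
By~\eqref{eq:cocycle}, $b_{\gamma,\delta}\,b_{\delta,\lambda}=b_{\gamma,\lambda}$ on triple intersections. These maps are therefore the transition functions of a principal bundle with discrete structure group $H$. The bundle is trivial, because $Y^+$ is simply connected. Since each $\gamma C^+$ is connected, there are elements $\psi(\gamma)\in H$ such that
\begin{equation}\label{eq:trivial}
    b_{\gamma,\delta}(\xi)=\psi(\gamma)^{-1}\psi(\delta)
    \qquad(\xi\in\gamma C^+\cap\delta C^+).
\end{equation}
Since $Y^+$ is connected, two solutions of~\eqref{eq:trivial} differ by a constant left factor. Normalize $\psi(1)=1$.

For $\lambda\in\tGam$ we have $b_{\lambda\gamma,\lambda\delta}(\lambda\xi)=b_{\gamma,\delta}(\xi)$. Hence $\gamma\mapsto\psi(\lambda\gamma)$ is another solution. Evaluating at $\gamma=1$ identifies the constant factor, and we obtain
\[
    \psi(\lambda\gamma)=\psi(\lambda)\psi(\gamma).
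\]
Finally, if $s\in\Sigma_0$ and $\xi\in sC^+$, then
\[
    \psi(s)=b_{1,s}(s\xi)=c(s,\xi)=\varphi(s^2)\varphi(s)^{-1}=\varphi(s).
\]
This proves Step~3.

\section{The Images of Arbitrary Elements}\label{sec:arbitrary}

Put $\chi(s)=\psi(s)^{-1}\varphi(s)$ for $s\in\tSig$. Thus $\chi=1$ on $\Sigma_0$.

\subsection{The commutation relation}

Suppose that $s,s'\in\tSig$ and $\gamma\in\tGam$ satisfy
\begin{equation}\label{eq:meet}
    \gamma(C^+\times s^{-1}C^-)\cap\bigl(C^+\times(s')^{-1}C^-\bigr)\ne\emptyset.
\end{equation}
Put $\gamma'=s'\gamma s^{-1}$. Then $\gamma C^+$ meets $C^+$ and $\gamma'C^-$ meets $C^-$. By~\eqref{eq:right} and~\eqref{eq:left}, there are $u,r$ with $u,\gamma u,r,r\gamma'\in\Sigma_0$. Apply $\varphi$ to the identity
\[
    r\cdot s'\cdot(\gamma u)=(r\gamma')\cdot s\cdot u.
\]
Since $\varphi=\psi$ on $\Sigma_0$, we obtain $\varphi(s')\psi(\gamma)=\psi(\gamma')\varphi(s)$, that is,
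\begin{equation}\label{eq:commute}
    \chi(s')\psi(\gamma)=\psi(\gamma)\chi(s).
\end{equation}

For $s'=s$, the elements $\gamma$ satisfying~\eqref{eq:meet} generate $\tGam$ by Lemma~\ref{lem:dynamics}(b). Hence $\chi(s)$ centralizes $\psi(\tGam)$. It follows that $\chi$ is a homomorphism on $\tSig$, and that~\eqref{eq:meet} implies $\chi(s')=\chi(s)$.

\subsection{The locally constant factor}

For $g\in\tS$, let $\Pi(g)$ be the set of $m\in\Pi$ such that $\cO_m$ meets $gC^+\times C^-$, or equivalently $C^+\times g^{-1}C^-$. This set is nonempty. If $s,s'\in\tSig$ and $\Pi(s)$ meets $\Pi(s')$, Lemma~\ref{lem:dynamics}(c) gives an element $\gamma$ satisfying~\eqref{eq:meet}. We can therefore define a map $\kappa$ on $\bigcup_{s\in\tSig}\Pi(s)$ by
\[
    \kappa(m)=\chi(s)\qquad(m\in\Pi(s)).
\]

\begin{lemma}
For every $g\in\tS$, the map $\kappa$ is defined and constant on $\Pi(g)$.
\end{lemma}

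\begin{proof}
Let $(g\xi,\eta)\in\cO_m$ and $(g\xi',\eta')\in\cO_{m'}$, where $\xi,\xi'\in C^+$ and $\eta,\eta'\in C^-$. After a small change of $\xi$ and $\eta'$, the pair $(g\xi,\eta')$ also lies in some orbit $\cO_{m''}$.

Choose an open neighbourhood $E^+\subseteq gC^+$ of $g\xi$ with $E^+\times\{\eta\}\subseteq\cO_m$ and $E^+\times\{\eta'\}\subseteq\cO_{m''}$. Lemma~\ref{lem:ore}(a), with $g_1=g^{-1}$, gives $s\in\tGam\cap g\Omega_0\subseteq\tSig$ such that $sC^+\subseteq E^+$. Hence $m,m''\in\Pi(s)$.

Next choose an open neighbourhood $E^-\subseteq g^{-1}C^-$ of $g^{-1}\eta'$ with $\{\xi\}\times E^-\subseteq\cO_{m''}$ and $\{\xi'\}\times E^-\subseteq\cO_{m'}$. Lemma~\ref{lem:ore}(b) gives $s'\in\tGam\cap\Omega_0g\subseteq\tSig$ such that $(s')^{-1}C^-\subseteq E^-$. Hence $m'',m'\in\Pi(s')$. Thus $\kappa(m)=\kappa(m'')=\kappa(m')$.
\end{proof}

Extend $\chi$ to $\tS$ by letting $\chi(g)$ be the value of $\kappa$ on $\Pi(g)$. The extension has the same image. It is locally constant, since the condition $m\in\Pi(g)$ is open in $g$.

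For $u\in\Omega_0$, both $\Pi(ug)$ and $\Pi(gu)$ are contained in $\Pi(g)$, so $\chi(ug)=\chi(gu)=\chi(g)$. Given $g,h\in\tS$, Lemma~\ref{lem:ore} provides $u,v\in\Omega_0$ with $ug,hv\in\tSig$. Therefore
\[
    \chi(gh)=\chi(ughv)=\chi(ug)\chi(hv)=\chi(g)\chi(h).
\]

It remains to describe the image $\Xi$ of $\chi$. For $z\in Z$ and $s\in\tSig$, we have
\begin{equation}\label{eq:centre}
    \chi(zs)=\psi(z)^{-1}\chi(s),\qquad\Pi(zs)=\Pi(s)z^{-1}.
\end{equation}
As the image of $Z$ has finite index in $\Pi$, the semigroup $\Xi$ is a union of finitely many cosets of $\psi(Z)$. It centralizes $\psi(Z)$. A nonempty finite subsemigroup of a group is a subgroup, so $\Xi/\psi(Z)$ is a finite group, and $\Xi$ is a group containing $\psi(Z)$. This proves Step~4 and completes the proof of Theorem~\ref{MT1}.

\subsection{The universal group}

We prove Theorem~\ref{MT2}. Let $S_1$ be the path component of $\tS$ containing $\Omega$. Like $\Omega$, it is a semigroup. By path lifting, $p$ maps $S_1$ onto $S$, and the fibres of this map are cosets of $Z_S$. Lifting to $S_1$ therefore defines a homomorphism
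\[
    \iota\colon\Sigma\longrightarrow\tGam/Z_S.
\]
Its image generates the target, since $\Sigma_0\subseteq S_1$. For any $\varphi\colon\Sigma\to H$, the locally constant map $\chi$ constructed above equals $1$ on $S_1$. By~\eqref{eq:centre}, $\psi$ is trivial on $Z_S$, and $\varphi=\psi\circ\iota$. This is the required universal property.

Now let $S$ consist of the positive matrices in $\SL_n(\RR)$, $n\geq3$. We claim that $S$ is path-connected and $Z_S=Z$. We may work in $\GL_n^+(\RR)$ and rescale. Let $v=(1,\ldots,1)^{\mathsf T}$ and
\[
    Q=\{g\in\GL_n^+(\RR)\mid v^{\mathsf T}gv>0\},
    \qquad d_t=I+tvv^{\mathsf T}\quad(t\geq0).
\]
Block Gauss decomposition relative to $\RR v\oplus v^\perp$ identifies $Q$ with $\RR_{>0}\times\RR^{2n-2}\times\GL_{n-1}^+(\RR)$. Thus $Q$ is path-connected, and it contains a loop of plane rotations generating $\pi_1(\GL_n^+(\RR))$. A positive matrix $g$ of positive determinant lies in $Q$, and $d_tgd_t$ is positive for all $t\geq0$. On any compact subset of $Q$,
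\[
    d_tgd_t=t^2(v^{\mathsf T}gv)\,vv^{\mathsf T}+O(t)
\]
is positive for large $t$. Applying this to paths and loops in $Q$ proves the claim, and hence~(a) for positive matrices. If $s\in\SL_n(\ZZ)$ is nonnegative and $u\in\SL_n(\ZZ)$ is positive, then $su$ is positive and $\varphi(s)=\varphi(su)\varphi(u)^{-1}$. This gives~(a) for nonnegative matrices.

The totally positive matrices in $\SL_n(\RR)$ form a contractible set, so in~(b) the universal group is the preimage of $\SL_n(\ZZ)$ in the universal cover of $\SL_n(\RR)$. For $n\geq3$ this group is $\mathrm{St}_n(\ZZ)$ \cite[\S10]{Mi}. Theorem~\ref{MT2} is proved.

\subsection{Rigidity}

We prove Theorem~\ref{MT3}. All uniqueness assertions hold because $\Sigma$ generates $\Gamma$.

In~(a), the virtually abelian group $\Xi=\chi(\tS)$ is normalized by $\varphi(\Sigma)$. Its Zariski closure in $\mathbf H(\bar k)$ is therefore normal and virtually abelian. Since $\mathbf H$ is connected, semisimple, and adjoint, this closure is trivial. Thus $\chi=1$ and $\psi(Z)=1$, and $\psi$ induces the required extension.

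In~(b), the Zariski closure of $\Gamma'\cap S'$ is a group, so it contains $\Gamma'$. By~(R1) and~(a), the isomorphism extends to a homomorphism of $\Gamma$. Its image is generated by $\Gamma'\cap S'$ and hence equals $\Gamma'$. The inverse isomorphism also extends, and the two extensions are mutually inverse on generators. The remaining assertions follow from~(R2) and~(R4).

In~(c), the group $p(\ker\psi)$ is trivial or of finite index by~(R3). If it has finite index, then $\psi(Z)$ has finite index in $\psi(\tGam)\Xi$, and this group contains $\varphi(\Sigma)$. Otherwise $\ker\psi\subseteq Z$. Suppose in this case that $s,s'\in\tSig$ and $\varphi(p(s))=\varphi(p(s'))$. Then $\psi(s^{-1}s')\in\Xi$ centralizes $\psi(\tGam)$, so $p(s^{-1}s')$ is central in $\Gamma$. It is trivial by~(R1). Thus $\varphi$ is injective, and Theorem~\ref{MT3} is proved.

\subsection{Totally positive semigroups}

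Finally, we prove Theorem~\ref{MT4}. Let $\Gamma=G$, or let $\Gamma$ be the lattice $\mathbf G(\ZZ)\cap G$ if the rank is at least two. By Theorem~\ref{MT3}(b), an automorphism of $\Sigma$ extends to a Lie group automorphism $\Phi$ of $G$ preserving $\Gamma$. It acts on the flag manifold $\mathcal B$ of minimal parabolic subalgebras of $\mathfrak g$. Let $\mathfrak b^\pm\in\mathcal B$ be the points fixed by $T_{>0}U^\pm$, and let $\mathfrak p\in\mathcal B$ be the Lie algebra of $P^+$.

Let $F\subseteq\mathcal B$ be a closed set with nonempty interior such that $\Sigma F\subseteq F$. It contains a point $\xi$ of the dense cell $N^-\mathfrak p$. Let $g\in p^{-1}(S^\circ)$. For small neighbourhoods $V\ni g$, $V'\ni1$ and large $t$, the set $Va_tV'$ lies in $\tS$ and carries $\xi$ into any prescribed neighbourhood of $g\mathfrak p$. Lemma~\ref{lem:mixing} gives $g\mathfrak p\in F$. Thus
\[
    F_0=\overline{S^\circ\mathfrak p}
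\]
is the smallest closed $\Sigma$-invariant set with nonempty interior. In particular, $\Phi$ preserves $F_0$.

The set $F_0$ is invariant under the closure of $S$, hence under $G_{\geq0}$. It meets the dense cell $U^-\mathfrak b^+$. By $T_{>0}$-invariance it contains $\mathfrak b^+$, and therefore the closure of $U^-_{\geq0}\mathfrak b^+$. This closure has nonempty interior and is $G_{\geq0}$-invariant by~\eqref{eq:gauss}. The same holds with the signs reversed. By minimality,
\[
    F_0=\overline{U^-_{\geq0}\mathfrak b^+}=\overline{U^+_{\geq0}\mathfrak b^-}.
\]

The closed monoid $\mathcal M=\{g\in G\mid gF_0\subseteq F_0\}$ contains $G_{\geq0}$ and is preserved by $\Phi$. If $u\in\mathcal M\cap U^\pm$, then $u\mathfrak b^\mp\in F_0$. Since $U^\pm_{\geq0}$ is closed in $U^\pm$, this gives
\[
    \mathcal M\cap U^\pm=U^\pm_{\geq0}.
\]
A nontrivial element of $U^\pm_{\geq0}$ has a nonzero image with nonnegative coordinates in $U^\pm/[U^\pm,U^\pm]$. Hence the only nontrivial root elements in $\mathcal M$ are $x_i(t)$ and $y_i(t)$ with $t>0$.

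The invertible elements of $\mathcal M$ form a closed subgroup that contains $T_{>0}$ and no root subgroup. Its identity component is therefore $T_{>0}$. It follows that $\Phi$ preserves $T_{>0}$ and induces an automorphism of the root system that permutes the simple roots and their negatives. The sum of two adjacent simple roots is a root, whereas the difference of two simple roots is not. Since the diagram is connected, the images of all simple roots have the same sign.

After composing $\Phi$ with a graph automorphism and, if necessary, with $\omega$, we may therefore assume that it fixes every root. Then
\[
    \Phi(x_i(t))=x_i(c_it),\qquad\Phi(y_i(t))=y_i(c_i^{-1}t),\qquad c_i>0.
\]
Thus $\Phi=i_h$, where $h\in T_{>0}$ is the element on which the simple roots take the values $c_i$. If $\Gamma=\mathbf G(\ZZ)\cap G$, both $x_i(c_i)$ and $y_i(c_i^{-1})$ belong to $\mathbf G(\ZZ)$. Hence $c_i,c_i^{-1}\in\ZZ$, and $h=1$. This proves Theorem~\ref{MT4}.

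\end{document}
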